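# Star-shaped distributions by one-variable calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Kamiya, Takemura and Kuriki on star-shaped distributions gives the independence of length and direction, the density of the direction, and the density on the contour. We obtain all three from one computation, which uses only Tonelli's theorem and one-variable substitution. It needs no Haar measure, polar-coordinate formula, Jacobian determinant, coarea formula or divergence theorem. We also give a short proof of their theorems for general group actions.

## 1. The theorem

A *gauge* is a Borel function $g:\mathbb R^p\setminus\{0\}\to(0,\infty)$ with $g(tx)=t\,g(x)$ for all $t>0$. Let $X$ have Lebesgue density $f(g(x))$, where $f\ge0$ is Borel. Put
$$
R=g(X),\qquad Z=\frac{X}{g(X)},\qquad U=\frac{X}{|X|},\qquad c=\int_0^\infty f(r)\,r^{p-1}\,dr .
$$
Thus $Z$ lies on the contour $\mathcal Z=\{g=1\}$ and $U$ lies on the unit sphere $\mathbb S$. We write $dz$ and $du$ for the area elements.

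**Theorem 1** ([KTK, Theorem 4.1]).

**(a)** We have $0<c<\infty$. The variables $R$ and $Z$ are independent, with joint law
$$c^{-1}f(r)\,r^{p-1}dr\otimes\nu(dz),$$
where $\nu$ is a probability measure on $\mathcal Z$ that does not depend on $f$.

**(b)** We have $1/c=\int_{\mathbb S}g(u)^{-p}\,du$, and $U$ has law $c\,g(u)^{-p}\,du$.

**(c)** If $g$ is piecewise $C^1$, then $\nu(dz)=c\,\langle z,n_z\rangle\,dz$, where $n_z$ is the outward unit normal of $\mathcal Z$.

Parts (a) and (b) require no continuity of $g$. In (c), *piecewise $C^1$* means that $g$ is $C^1$ on an open cone $\Omega$ whose complement is Lebesgue null. The normal and the area element refer to the regular part $\mathcal Z\cap\Omega$. Remark 2 covers weaker hypotheses.

## 2. Previous proofs and what is new

These laws were also studied, under the name $v$-spherical distributions, by Fernández, Osiewalski and Steel [FOS]. See Richter [R] for a later geometric treatment.

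The proof in [KTK] has three stages.

1. Part (a) comes from a factorization theorem for relatively invariant measures, quoted from Wijsman [W, Theorem 7.5.1].
2. Part (b) comes from polar coordinates and two theorems on changing a cross section by a "within-orbit bijection".
3. Part (c) comes from a separate Jacobian determinant, computed in an adapted frame.

Evans and Molchanov [EM] and Hashorva [H] prove factorizations of the kind needed for (a) on abstract measurable spaces. Such results do not give (c), which compares cone measure with surface area. For unit balls of norms, that comparison also appears in Naor and Romik [NR].

The shortest earlier route to the whole theorem that I know is folklore. One quotes the polar-coordinate formula and substitutes $r=t\,g(u)$, which gives (a) and (b). For (c), one then applies the multivariate change-of-variables theorem, the coarea formula or the divergence theorem. Both steps quote the geometric work. Indeed, the polar-coordinate formula with the area element of $\mathbb S$ is itself the case $g(x)=|x|$ of the theorem.

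**What is new.** The contribution is the proof of Theorem 1 in Section 3; the formulas are known. It is simpler in two specific respects.

* It uses no multivariate integration theorem other than Tonelli's. The results quoted above are replaced by the substitution $s=t\varphi(v/t)$ followed by a rescaling.
* All three parts are read off from one identity, equation (3). Part (c) needs no separate computation.

Changing one coordinate at a time is a classical idea from proofs of the change-of-variables theorem. Here it can be done explicitly on the whole cone over a graph, with no induction, approximation or determinant. The last substitution below is the folklore one.

Section 4 treats general groups and is independent of Section 3. Throughout, $0\cdot\infty=0$.

## 3. Proof of Theorem 1

We use the one-variable substitution rule in the following form. If $q$ is injective and $C^1$ on an open set $T\subset\mathbb R$, then for Borel $h\ge0$,
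$$\int_{q(T)}h(s)\,ds=\int_T h(q(t))\,|q'(t)|\,dt .$$
This is the usual rule for monotone functions, summed over the component intervals of $T$.

A *patch* is a set $M\subset\mathbb R^p\setminus\{0\}$ that meets each ray from the origin at most once and is, after a permutation of coordinates, a graph
$$M=\{z(w)=(w,\varphi(w)):w\in W\},\qquad W\subset\mathbb R^{p-1}\text{ open},\quad \varphi\in C^1(W).$$
(For $p=1$, the space $\mathbb R^0$ is a point of mass one.) The area element of $M$ is $dz=\sqrt{1+|\nabla\varphi|^2}\,dw$, and its unit normal is $\pm(-\nabla\varphi,1)/\sqrt{1+|\nabla\varphi|^2}$. Hence
$$
|\langle z,n_z\rangle|\,dz=j(w)\,dw,\qquad j(w)=|\varphi(w)-\langle w,\nabla\varphi(w)\rangle| . \tag{1}
$$

**Lemma.** Let $M$ be a patch and $g$ any gauge. If $F\ge 0$ is Borel and vanishes outside the cone $\{tz:t>0,\ z\in M\}$, then
$$
\int F(x)\,dx=\int_M\int_0^\infty F\Big(\frac{rz}{g(z)}\Big)\,r^{p-1}dr\;\frac{|\langle z,n_z\rangle|}{g(z)^p}\,dz. \tag{2}
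$$

*Proof.* Write $x=(v,s)\in\mathbb R^{p-1}\times\mathbb R$ and fix $v$. The points of the cone above $v$ are
$$t\,z(v/t)=(v,q(t)),\qquad q(t)=t\,\varphi(v/t),$$
where $t$ ranges over the open set $T_v=\{t>0:v/t\in W\}$. The function $q$ is injective, because a point $x$ has $x/t\in M$ for at most one $t>0$. By the chain rule, $|q'(t)|=j(v/t)$.

Substitute $s=q(t)$ with $v$ fixed. Then exchange the order of integration and rescale each coordinate of $v$ by putting $v=tw$:
$$
\int F(x)\,dx=\int_{\mathbb R^{p-1}}\int_{T_v}F\big(t\,z(v/t)\big)\,j(v/t)\,dt\,dv
=\int_0^\infty\!\!\int_W F\big(t\,z(w)\big)\,j(w)\,t^{p-1}\,dw\,dt .
$$
Exchange the order again, put $t=r/g(z(w))$ with $w$ fixed, and use (1). ∎

*Proof of Theorem 1.* Let $(\Sigma,V)$ be either $(\mathbb S,U)$ or, under the hypothesis of (c), $(\mathcal Z\cap\Omega,Z)$. In both cases $V\in\Sigma$ almost surely.

In both cases $\Sigma$ is also a countable union of patches. The sphere is a union of $2p$ open hemispheres. On $\mathcal Z\cap\Omega$, differentiating $g(tz)=t$ gives $\langle z,\nabla g(z)\rangle=1$. So $\nabla g\neq0$ there, and this set is locally a $C^1$ graph by the implicit function theorem.

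Let $A\subset(0,\infty)$ and $B\subset\Sigma$ be Borel, with $B$ contained in one patch. Apply (2) to the function equal to $f(g(x))\mathbf 1_A(g(x))$ on the cone over $B$ and zero elsewhere. Since $g(rz/g(z))=r$, we get
$$
\boxed{\;P(R\in A,\ V\in B)=\int_A f(r)\,r^{p-1}dr\;\cdot\int_B\frac{|\langle z,n_z\rangle|}{g(z)^p}\,dz.\;} \tag{3}
$$
By countable additivity, (3) holds for every Borel $B\subset\Sigma$.

For $A=(0,\infty)$ and $B=\Sigma$ the product equals $1$. Its factors are therefore finite and positive, and they equal $c$ and $1/c$. So $R$ and $V$ are independent, with laws
$$c^{-1}f(r)\,r^{p-1}dr\qquad\text{and}\qquad c\,g(z)^{-p}\,|\langle z,n_z\rangle|\,dz .$$

On the sphere, $|\langle u,n_u\rangle|=1$. This gives (b), and shows that $c$ and the law of $U$ do not depend on $f$. Since $Z=U/g(U)$ is a Borel function of $U$, it also gives (a).

On the contour, $g(z)=1$ and $\langle z,n_z\rangle=1/|\nabla g(z)|>0$. This gives (c). ∎

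**Remark 1 (no Jacobian is hidden in the area element).** One normally uses the change-of-variables theorem to check that the area elements of overlapping graphs agree. For the surfaces above, the Lemma proves this too. Apply it with the gauge that equals $1$ on $\Sigma$. For Borel $B$ in a patch of $\Sigma$, it gives
$$\int_B|\langle z,n_z\rangle|\,dz=p\cdot\operatorname{vol}\{tz:0<t\le1,\ z\in B\}.$$
Neither the right side nor the positive function $|\langle z,n_z\rangle|$ depends on the patch, so $dz$ does not either.

**Remark 2 (rougher contours).** Identity (3) with $V=Z$ needs only that $Z$ lie almost surely in a countable union of Borel subsets of patches. It therefore covers gauges pieced together from countably many $C^1$ gauges on Borel cones.

The Lemma also holds for locally Lipschitz $\varphi$. In that case $q$ is injective and locally absolutely continuous, so the substitution rule still applies. By Rademacher's and Tonelli's theorems, $|q'(t)|=j(v/t)$ for almost every $(v,t)$ with $t\in T_v$. The boundary of a convex body is a finite union of Lipschitz graphs in rotated coordinates. Hence (c) holds for the gauge of every convex body with $0$ in its interior.

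## 4. General group actions

We now prove the general distributional results, Theorems 3.1–3.3 of [KTK], together with the factorization that [KTK] quotes.

The averaging in Step 1 below is the classical cutoff-function device, going back to Bruhat. For its use on measurable spaces see Kallenberg [K] and Hashorva [H]. I claim no novelty for it. The economy over [KTK] lies in the order of the argument: one identity, (6), is proved before any cross section is chosen, and the three theorems follow from it.

### Setting

Let $G$ be a second countable, locally compact Hausdorff group. Let $\mu$ be a left Haar measure, with $\mu(Ba)=\Delta_G(a)\mu(B)$. Let $G$ act jointly measurably on a measurable space $\mathcal X$. Let $\lambda$ be a $\sigma$-finite measure on $\mathcal X$ with $\lambda(aB)=\chi(a)\lambda(B)$, where $\chi:G\to(0,\infty)$ is a continuous homomorphism. Finally, let $H$ be a compact subgroup, and let $y:\mathcal X\to G/H$ be measurable with $y(ax)=a\,y(x)$.

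This includes the setting of [KTK], where $\mathcal X$ is locally compact, the action is continuous, and $y$ is the equivariant part for a global cross section. (If $\lambda$ is there assumed only to be Radon, restrict it to an invariant $\sigma$-compact set carrying the one or two laws under consideration.)

Put $\Delta=\chi\Delta_G$ and $m(da)=\chi(a)\mu(da)$. Let $\bar m$ be the image of $m$ in $G/H$; in the notation of [KTK] it is $\chi(y)\mu_{\mathcal Y}(dy)$. By the definition of $\Delta_G$,
$$
\int h(ab)\,m(da)=\Delta(b)^{-1}\int h\,dm\qquad(h\ge0,\ b\in G). \tag{4}
$$
Since $H$ is compact, $\Delta=1$ on $H$. We may therefore define $D(x)=\Delta(b)$ when $y(x)=bH$. Then $D(ax)=\Delta(a)D(x)$.

Say that a $\sigma$-finite measure $\sigma$, on $\mathcal X$ or on a subset with the trace $\sigma$-field, *generates* $\lambda$ if
$$
\int F\,d\lambda=\iint F(ax)\,m(da)\,\sigma(dx)\qquad\text{for all measurable }F\ge0. \tag{5}
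$$
For $\sigma$ on a global cross section, (5) is the factorization $\lambda=\bar m\otimes\sigma$.

A *section map* is a measurable invariant map $s:\mathcal X\to\mathcal X$ with $s(x)\in Gx$. It is the identity on its range. The invariant parts $z$ and $z'$ of [KTK] are section maps.

**Theorem 2.** Let $X$ have law $f(y(x))\,\lambda(dx)$. Put $Y=y(X)$ and $c=\int f\,d\bar m$.

**(a)** We have $0<c<\infty$. The variable $Y$ has law $c^{-1}f\,\bar m$ and is independent of every invariant statistic. Neither $c$ nor the law of any invariant statistic depends on $f$.

**(b)** For each section map $s$, exactly one measure $\nu_s$ on $s(\mathcal X)$ generates $\lambda$. The law of $s(X)$ is $c\,D^{-1}\nu_s$.

**(c)** Let $x\leftrightarrow(y'(x),z'(x))$ be bimeasurable orbital coordinates for a global cross section with isotropy group $H$. Let $w(x)$ be the point whose coordinates in this system are $(y(x),z'(x))$. Then $w(X)$ has $\lambda$-density
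$$f(y'(w))\,\Delta(b^{-1}b'),\qquad\text{where } y(w)=bH,\quad y'(w)=b'H .$$

On the cross section that defines $y$ we have $D=1$, so $\nu_z$ has mass $1/c$. The normalization in [KTK] is therefore $c=1$. With it, (a), (b) and (c) give their Theorems 3.1, 3.3 and 3.2, respectively.

*Proof.* **Step 1: a generating measure.** Let $C$ be a compact neighbourhood of the identity. Let $k$ be the indicator of the image of $C$ in $G/H$, divided by $\mu(HC^{-1})\in(0,\infty)$. Then $\int k(a^{-1}\eta)\,\mu(da)=1$ for $\eta=H$, and so for every $\eta\in G/H$ by left invariance.

The measure $\sigma_0(dx)=k(y(x))\,\lambda(dx)$ generates $\lambda$. Indeed, by Tonelli's theorem and the substitution $x\mapsto a^{-1}x$,
$$
\iint F(ax)\,k(y(x))\,\chi(a)\,\lambda(dx)\,\mu(da)=\iint F(x)\,k(a^{-1}y(x))\,\lambda(dx)\,\mu(da)=\int F\,d\lambda .
$$

**Step 2: the identity.** Let $\sigma$ generate $\lambda$. Let $\phi\ge0$ be measurable on $G/H$, and let $\psi\ge0$ be measurable and invariant on $\mathcal X$. By (5) and then (4),
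$$
E[\phi(Y)\psi(X)]=\int\psi(x)\int(\phi f)(a\,y(x))\,m(da)\,\sigma(dx)=\int\phi f\,d\bar m\cdot\int\frac{\psi}{D}\,d\sigma. \tag{6}
$$

**Step 3: consequences.** Taking $\phi=\psi=1$ gives $c\int D^{-1}d\sigma=1$. Since $\sigma_0$ does not depend on $f$, part (a) is (6) with $\sigma=\sigma_0$.

For (b), define $\nu_s=D\cdot s_*(D^{-1}\sigma_0)$, where $s_*$ denotes the image measure. This is $\sigma$-finite because $D^{-1}\sigma_0$ is finite. For $F\ge0$, the function $J(x)=D(x)\int F(ax)\,m(da)$ is invariant by (4). Thus $J=J\circ s$, and
$$\int F\,d\lambda=\int J\,D^{-1}d\sigma_0=\int J\,D^{-1}d\nu_s .$$
So $\nu_s$ generates $\lambda$. For any generating measure $\sigma$ on $s(\mathcal X)$, identity (6) with $\phi=1$ and $\psi=\mathbf 1_B\circ s$ shows that $s(X)$ has law $cD^{-1}\sigma$. This proves both the formula and uniqueness.

For (c), work in the coordinates $(y',z')$. There $\lambda=\bar m\otimes\nu_{z'}$, while by (a) and (b) the law of $w(X)$ is $(f\bar m)\otimes(D^{-1}\nu_{z'})$. Its density is therefore $f(y'(w))/D(z'(w))$. Finally, $w=b'z'(w)$ gives $\Delta(b)=D(w)=\Delta(b')D(z'(w))$, so $1/D(z'(w))=\Delta(b^{-1}b')$. ∎
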